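\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\eps}{{\epsilon}}
\newcommand{\diam}{\operatorname{diam}}

\title{A Short Proof of Rates of Averaging \\ for Uniform Families \\ of Nonuniformly Expanding Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Korepanov, Kosloff and Melbourne obtained rates of averaging for the fast-slow maps
\[
x_{n+1}=x_n+\eps a(x_n,y_n,\eps),\quad y_{n+1}=T_\eps y_n,
\]
when $T_\eps$ is a uniform family of nonuniformly expanding maps. We give a short proof of their main theorem. A typical orbit is built from independent pieces, and McDiarmid's inequality is applied once, to signs that exchange the pieces of two such orbits.

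The proof also improves the rate. For return times bounded in $L^p$, the order function is $O(\eps^{\min\{1/2,\,1-1/p\}}\sqrt{\log(2/\eps)})$ in $L^p$, in any number of slow variables.
\end{abstract}

\section{Introduction}

Averaging theory~\cite{SVM07} compares the slow component of a system such as
\[
x_{n+1}=x_n+\eps a(x_n,y_n,\eps),\quad y_{n+1}=T_\eps y_n,\qquad x_n\in\R^d,
\]
with the solution of an ODE $\dot X=\bar a(X)$, in which the fast variable has been integrated out. When the fast dynamics itself changes with the parameters, the subject goes back to Anosov~\cite{Anosov60}, and Kifer~\cite{Kifer04} treated uniformly hyperbolic fast motions.

Korepanov, Kosloff \& Melbourne~\cite{KKM17} allowed the maps $T_\eps$ to be nonuniformly expanding, thereby covering intermittent, Collet-Eckmann and Viana maps. They bound the averaging error by a statistical stability term plus an \emph{order function} $\delta_\eps$, which is a supremum of rescaled Birkhoff sums over time and over the slow variable. Their main result~\cite[Theorem~4.3]{KKM17}\footnote{Numbers of statements in~\cite{KKM17} refer to the arXiv version dated 11 February 2016.} is a moment estimate for $\delta_\eps$, assuming that the return times are bounded in $L^p$ for some $p>1$.

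Their proof starts from a uniform spectral gap and a uniformly regular invariant density for the induced map, both taken from~\cite{KKM19}. The induced observable is then split into a martingale and a coboundary, Burkholder's inequality is applied, and the outcome is transferred to a Young tower~\cite{Young99}. An interpolation argument handles the supremum over $x$, at the price of a rate that worsens with $d$. The shortest alternative known to us replaces the middle steps by the martingale-coboundary decomposition on the tower in~\cite{KKM18}, and still needs the first and last steps. Other proofs of moment bounds for Birkhoff sums~\cite{DM15,GM14,MN08} rest on mixing estimates for the tower and do not track uniformity of the constants.

Here, we give a direct proof in three steps.
\begin{itemize}
\item A point distributed according to the invariant measure can be obtained by composing independent random inverse branches.
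\item Replacing one branch changes a Birkhoff sum by no more than a weighted sum of nearby branch lengths.
\item Given two such compositions, exchange corresponding branches at random. The resulting Gaussian tail bound is strong enough that a union bound takes care of both suprema in $\delta_\eps$.
\end{itemize}
There is no spectral gap, decay of correlations, induced observable, coboundary or interpolation in this argument. Apart from textbook measure theory, the only result quoted is McDiarmid's bounded differences inequality~\cite{McDiarmid89}. We obtain the theorem of~\cite{KKM17} for all $p>1$ and $d\ge1$, as a consequence of a stronger estimate whose exponent does not involve $d$.

The ingredients have precedents. The first step is the regenerative partition of unity of Zweim\"uller~\cite{Zweimuller09}, with the moment bounds of Korepanov~\cite{Korepanov18a,Korepanov18b}. We prove it in full, using an elementary estimate on densities from~\cite[Section~3]{KKM19} (see also~\cite{Zweimuller04}). Resampling in such a representation was used in~\cite{CDKM20,Korepanov18b} to prove almost sure invariance principles. The method of bounded differences was applied to dynamical systems, by way of transfer operators, in~\cite{CG12,CMS02,GM14}. Exchanging coordinates with an independent copy and then taking a union bound is the symmetrisation of Vapnik \& Chervonenkis~\cite{VC71}; for related treatments of unbounded differences see~\cite{BBLM05,Kontorovich14}. Our contribution is the way these are combined in Subsection~\ref{sec-est}, which we have not found elsewhere.

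\vspace{1ex}
The paper is arranged as follows. Section~\ref{sec-gen} introduces the order function and states the deterministic averaging theorem that explains its role. The main theorem is stated and proved in Section~\ref{sec-ufNUE}. Section~\ref{sec-counter} shows that a normalisation left implicit in~\cite{KKM17} cannot be dropped. A short proof of the deterministic theorem is in Appendix~\ref{sec-second}.

\section{General averaging theorem}
\label{sec-gen}

For $\eps\in[0,\eps_0)$, where $\eps_0\le1$, suppose that $T_\eps:M\to M$ preserves an ergodic probability measure $\nu_\eps$. Fix $x_0\in\R^d$ and a measurable function $a:\R^d\times M\times[0,\eps_0)\to\R^d$. Each $y_0\in M$ and $\eps>0$ determines an orbit
\[
x_{n+1}=x_n+\eps a(x_n,y_n,\eps),\quad y_{n+1}=T_\eps y_n.
\]
Put $\bar a(x,\eps)=\int_M a(x,y,\eps)\,d\nu_\eps(y)$ and let $X$ solve $\dot X=\bar a(X,0)$, $X(0)=x_0$. The averaging error is the function of $y_0$ given by
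\[
z_\eps=\sup_{t\in[0,1]}|x_{[t/\eps]}-X(t)|.
\]

\paragraph{Regularity assumptions}
Vectors carry the maximum norm, matrices carry the associated operator norm, and $D=\partial/\partial x$. Let $L\ge L_1\ge1$ and $E=\{x:|x-x_0|\le L_1\}$. As in~\cite{KKM17}, we assume for all $y$ and $\eps$ that
\begin{itemize}
\item[(R1)] $a(\cdot,y,\eps)$ is bounded by $L_1$ and $L_1$-Lipschitz on $\R^d$;
\item[(R2)] $Da(\cdot,y,\eps)$ exists, is bounded by $L$ and is $L$-Lipschitz on $E$;
\item[(R3)] $|a(x,y,\eps)-a(x,y,0)|\le L\eps$ for $x\in E$.
\end{itemize}

\paragraph{Order functions}
Write $v_{\eps,x}(y)=a(x,y,\eps)-\bar a(x,\eps)$ and $v_{\eps,x,n}=\sum_{j=0}^{n-1}v_{\eps,x}\circ T_\eps^j$. The order function is $\delta_\eps=\delta_{1,\eps}+\delta_{2,\eps}$, where
\[
\delta_{1,\eps}=\sup_{x\in E}\max_{1\le n\le1/\eps}\eps|v_{\eps,x,n}|,\qquad
\delta_{2,\eps}=\sup_{x\in E}\max_{1\le n\le1/\eps}\eps|Dv_{\eps,x,n}|.
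\]
Clearly $\delta_\eps\le4L$. The dependence of the measures on $\eps$ enters through
\[
S_\eps=\eps+\sup_{x\in E}\Bigl|\int_M a(x,y,0)\,(d\nu_\eps-d\nu_0)(y)\Bigr|.
\]

\begin{thm}\label{thm-gen}
Under (R1)--(R3), we have $z_\eps\le3e^{2L}(\delta_\eps+S_\eps)$ everywhere on $M$.
\end{thm}

This contains~\cite[Theorem~2.2]{KKM17}, which has $6$ in place of $3$ and requires $\delta_\eps\le\frac12$. The proof is given in Appendix~\ref{sec-second} and is not used in Section~\ref{sec-ufNUE}, except in Remark~\ref{rmk-rate}.

\section{Families of nonuniformly expanding maps}
\label{sec-ufNUE}

Subsections~\ref{sec-NUE} and~\ref{sec-uf} contain the definitions and the main theorem. The random inverse branches are constructed in Subsection~\ref{sec-branch} and applied to Birkhoff sums in Subsection~\ref{sec-est}. The proof is completed in Subsection~\ref{sec-pf}.

\subsection{Nonuniformly expanding maps}
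\label{sec-NUE}

From now on, $(M,d_M)$ is a bounded separable metric space carrying a finite Borel measure $m$. After rescaling, $\diam M\le1$. We add the assumption, also made in~\cite{KKM17}, that
\begin{itemize}
\item[(R4)] $a(x,\cdot,\eps)$ and $Da(x,\cdot,\eps)$ are $L$-Lipschitz on $M$ for all $x\in E$ and all $\eps$.
\end{itemize}

A map $T:M\to M$ that is nonsingular and ergodic for $m$ is \emph{nonuniformly expanding} if it has the following structure. There is a set $Y$ with $m(Y)>0$, partitioned into at most countably many sets $A\in\alpha$ of positive measure, and an integrable return time $\tau:Y\to\Z^+$ taking a single value $\tau(A)$ on each $A$. For some $\lambda>1$, $\eta\in(0,1]$ and $C_0,C_1\ge1$, and for all $A\in\alpha$:
\begin{itemize}
\item[(1)] $T^{\tau(A)}:A\to Y$ is a measure-theoretic bijection, with inverse $h_A$;
\item[(2)] $d_M(h_Ay,h_Ay')\le\lambda^{-1}d_M(y,y')$;
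\item[(3)] $d_M(T^\ell h_Ay,T^\ell h_Ay')\le C_0\,d_M(y,y')$ for $0\le\ell<\tau(A)$;
\item[(4)] $J_A=d(m\circ h_A)/dm$ satisfies $|\log J_A(y)-\log J_A(y')|\le C_1d_M(y,y')^\eta$.
\end{itemize}
These are the conditions of~\cite[Section~4.1]{KKM17}, expressed through inverse branches. Removing a null set from $Y$, we may suppose that each $h_A$ is defined on all of $Y$ and that (2)--(4) hold for all $y,y'\in Y$.

Since $m$ is ergodic, $T$ has at most one absolutely continuous invariant probability measure, and such a measure is ergodic. It is denoted by $\nu$; its existence is a by-product of Proposition~\ref{prop-law}. We write $m_Y=m|_Y/m(Y)$.

\subsection{Uniformity assumptions}
\label{sec-uf}

Suppose that every $T_\eps$ is nonuniformly expanding, with return time $\tau_\eps:Y_\eps\to\Z^+$, and that $\nu_\eps$ is its absolutely continuous invariant probability measure.

\begin{defn}\label{def-uf}
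The family $T_\eps$ is \emph{uniform of order $p>1$} if
\begin{itemize}
\item[(i)] one choice of $\lambda,\eta,C_0,C_1$ works for all $\eps$;
\item[(ii)] $\sup_\eps\int_{Y_\eps}\tau_\eps^p\,dm_{Y_\eps}<\infty$.
\end{itemize}
\end{defn}

\begin{rmk}\label{rmk-norm}
In~\cite[Definition~4.2]{KKM17}, the integral in (ii) is written with $m$ instead of $m_{Y_\eps}$. This makes no difference when $\inf_\eps m(Y_\eps)>0$. In general, (ii) is what their proof uses, since it takes norms of $\tau_\eps$ with respect to a probability measure on $Y_\eps$. Without the normalisation the theorem is false, see Section~\ref{sec-counter}.
\end{rmk}

Set $\beta=\min\{\frac12,1-\frac1p\}$. Part~(b) of the next result is~\cite[Theorem~4.3]{KKM17}.

\begin{thm}\label{thm-NUE}
Let $T_\eps$ be uniform of order $p>1$ and assume (R1)--(R4). There exists $C>0$ such that for every $\eps\in(0,\eps_0)$,
\begin{itemize}
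\item[(a)] $|\delta_\eps|_{L^p(\nu_\eps)}\le C\eps^\beta\sqrt{\log(2/\eps)}$;
\item[(b)] $\displaystyle\int_M\delta_\eps^{p+d-1}\,d\nu_\eps\le
\begin{cases}C\eps^{(p-1)/2}, & p>2,\\ C\eps^{(p-1)^2/p}, & p\in(1,2].\end{cases}$
\end{itemize}
\end{thm}

\begin{rmk}\label{rmk-rate}
Together with Theorem~\ref{thm-gen}, part~(a) yields
\[
|z_\eps|_{L^p(\nu_\eps)}=O\bigl(\eps^\beta\sqrt{\log(2/\eps)}+S_\eps\bigr).
\]
In particular, the exponent $\frac12$ is reached as soon as $p\ge2$. The exponent given by~(b) for $p>2$ is $(p-1)/(2(p+d-1))$, which approaches $\frac12$ only as $p\to\infty$.
\end{rmk}

\subsection{Random inverse branches}
\label{sec-branch}

In this subsection and the next, $T$ is a single nonuniformly expanding map. The letter $C$ stands for constants determined by $\lambda,\eta,C_0,C_1,p$ and an upper bound for $\int_Y\tau^p\,dm_Y$. For a random variable $Z$, we write $|Z|_p=(\E|Z|^p)^{1/p}$.

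For a nonempty word $w=A_1\cdots A_r$ in the alphabet $\alpha$, let
\[
h_w=h_{A_1}\circ\dots\circ h_{A_r},\qquad \tau(w)=\tau(A_1)+\dots+\tau(A_r).
\]

\begin{lemma}[cf.~\cite{Korepanov18a,Zweimuller09}]\label{lem-word}
There is a random nonempty word $W$ such that
\[
\E\,(h_W)_*m_Y=m_Y\quad\text{and}\quad|\tau(W)|_p\le C.
\]
\end{lemma}

\begin{proof}
Let $K=2C_1/(1-\lambda^{-\eta})$ and $\kappa=e^{-K}C_1/K$. Call a probability density $\rho$ on $(Y,m_Y)$ \emph{regular} if $\log\rho$ has $\eta$-H\"older constant at most $K$. Regular densities take values in $[e^{-K},e^K]$.

Given a regular $\rho$ and $A\in\alpha$, put
\[
q_A=\int_A\rho\,dm_Y,\qquad \psi=q_A^{-1}J_A\cdot(\rho\circ h_A),\qquad \rho^A=\frac{\psi-\kappa}{1-\kappa}.
\]
Then $\psi$ is a probability density. By (2) and (4), $\log\psi$ has H\"older constant at most $C_1+\lambda^{-\eta}K=K-C_1$. In particular $\psi\ge e^{-K}$, so the derivative of $\log(\psi-\kappa)$ with respect to $\log\psi$ is at most $(1-\kappa e^K)^{-1}=K/(K-C_1)$. Hence $\rho^A$ is regular. Changing variables on each $A$ gives
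\begin{equation}\label{eq-split}
\rho\,m_Y=\sum_{A\in\alpha}q_A\,(h_A)_*\bigl(\kappa\,m_Y+(1-\kappa)\rho^Am_Y\bigr).
\end{equation}

Start from $\rho_0=1$. Recursively, choose a letter $A_k$, equal to $A$ with conditional probability $\int_A\rho_{k-1}\,dm_Y$, and set $\rho_k=(\rho_{k-1})^{A_k}$. Applying~\eqref{eq-split} $n$ times,
\[
m_Y=\sum_{k=1}^n\kappa(1-\kappa)^{k-1}\,\E\,(h_{A_1\cdots A_k})_*m_Y+(1-\kappa)^n\,\E\,(h_{A_1\cdots A_n})_*(\rho_nm_Y).
\]
The last term has mass $(1-\kappa)^n\to0$. So the first assertion holds for $W=A_1\cdots A_r$, where $r$ is independent of the letters and $\PP(r=k)=\kappa(1-\kappa)^{k-1}$. Finally, $\PP(A_k=A)\le e^Km_Y(A)$, so $|\tau(A_k)|_p\le C$ for all $k$. Conditioning on $r$, we get $|\tau(W)|_p\le C|r|_p\le C$.
\end{proof}

A \emph{piece} is a pair $(w,\ell)$ with $0\le\ell<\tau(w)$. Its map is $g=T^\ell\circ h_w:Y\to M$ and its length is $t=\tau(w)-\ell\ge1$. By (1)--(3), for $y,y'\in Y$,
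\begin{equation}\label{eq-piece}
T^tgy=y\quad\text{and}\quad d_M(T^igy,T^igy')\le C_0\,d_M(y,y')\quad\text{for }0\le i<t.
\end{equation}
If $\ell=0$, then $g$ maps $Y$ into $Y$ and contracts distances by a factor $\lambda^{-1}$.

Fix $n\ge1$ and let $\omega=(\omega_0,\dots,\omega_n)$ have independent coordinates, as follows:
\begin{itemize}
\item $\omega_0$ equals the piece $(w,\ell)$ with probability $\PP(W=w)/\E\,\tau(W)$;
\item $\omega_1,\dots,\omega_{n-1}$ are copies of the piece $(W,0)$;
\item $\omega_n$ is a point of $Y$ with law $m_Y$.
\end{itemize}
For $k<n$, let $g_k$ and $t_k$ be the map and length of $\omega_k$, and let $b_k=\min\{t_k,n\}$. Put $b_n=0$ and
\[
\pi\omega=g_0\circ g_1\circ\dots\circ g_{n-1}(\omega_n),\qquad B=\Bigl(\sum_{k=0}^nb_k^2\Bigr)^{1/2}.
\]

\begin{prop}\label{prop-law}
The point $\pi\omega$ has law $\nu$, and $|B|_p\le Cn^{1-\beta}$.
\end{prop}

\begin{proof}
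By Lemma~\ref{lem-word}, $g_1\circ\dots\circ g_{n-1}(\omega_n)$ has law $m_Y$. So the law of $\pi\omega$ is proportional to
\[
\mu=\E\sum_{0\le\ell<\tau(W)}(T^\ell\circ h_W)_*m_Y.
\]
This measure is absolutely continuous. It is invariant, because $T_*\mu-\mu$ telescopes to $m_Y-\E\,(h_W)_*m_Y=0$. Hence the law is $\nu$.

Next, $|b_k|_p\le C$ for $k\ge1$, while
\[
\E\,b_0^p\le\E\bigl(\tau(W)\min\{\tau(W),n\}^p\bigr)\le n\,\E\,\tau(W)^p\le Cn.
\]
Let $s=\min\{p,2\}$, so that $1/s=1-\beta$. Then $B^s\le\sum_kb_k^s$, and the triangle inequality in $L^{p/s}$ gives $|B|_p^s\le\sum_k|b_k|_p^s\le Cn$.
\end{proof}

\subsection{Estimates for Birkhoff sums}
\label{sec-est}

For $v:M\to\R$, write $v_j=\sum_{i=0}^{j-1}v\circ T^i$. The first estimate is deterministic.

\begin{prop}\label{prop-swap}
Let $v$ be $1$-Lipschitz with $|v|\le1$, and let $j\le n$. If $\omega$ and $\omega'$ differ only in coordinate $k$, then
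\[
|v_j(\pi\omega)-v_j(\pi\omega')|\le C_0\sum_{i<k}\lambda^{i+1-k}\,b_i+2b_k+2b_k',
\]
where primed quantities refer to $\omega'$.
\end{prop}

\begin{proof}
Let $y_n=\omega_n$ and $y_i=g_i(y_{i+1})$, so $y_0=\pi\omega$. The orbit of $y_0$ visits $y_1,y_2,\dots$ in turn, taking $t_i$ steps from $y_i$ to $y_{i+1}$.

For $i<k$, contraction gives $d_M(y_{i+1},y'_{i+1})\le\lambda^{i+1-k}$. By~\eqref{eq-piece}, the orbits of $y_0$ and $y_0'$ stay within $C_0\lambda^{i+1-k}$ of each other along the $i$th piece. At most $b_i$ of these steps occur in $v_j$. This accounts for the sum over $i<k$, and finishes the proof if $r=j-(t_0+\dots+t_{k-1})\le0$, as is always the case for $k=n$.

Otherwise, what is left is $v_r(y_k)-v_r(y_k')$. Since $y_{k+1}=T^{t_k}y_k$, we have
\[
|v_r(y_k)-v_r(y_{k+1})|\le2\min\{t_k,r\}\le2b_k.
\]
The same holds with primes, and $y'_{k+1}=y_{k+1}$.
\end{proof}

We use McDiarmid's inequality~\cite{McDiarmid89} in the following form. Suppose that $f:\{+,-\}^{n+1}\to\R$ changes by at most $c_k$ whenever the $k$th sign is flipped, and let $R^2=\sum_kc_k^2$. Then for uniformly distributed signs $\sigma$,
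\begin{equation}\label{eq-McD}
\PP_\sigma\bigl(|f-\E_\sigma f|>Ru\bigr)\le2e^{-2u^2}\quad\text{for all }u>0.
\end{equation}

\begin{lemma}\label{lem-max}
Let $\cV$ consist of $N$ functions $v:M\to[-1,1]$, each $1$-Lipschitz with $\int_Mv\,d\nu=0$. Then
\[
\Bigl|\max_{v\in\cV}\,\max_{1\le j\le n}|v_j|\Bigr|_{L^p(\nu)}\le Cn^{1-\beta}\sqrt{\log(2Nn)}.
\]
\end{lemma}

\begin{proof}
Take independent copies $\omega^+,\omega^-$ of $\omega$. For $\sigma\in\{+,-\}^{n+1}$, define
\[
\omega^\sigma=(\omega_0^{\sigma_0},\dots,\omega_n^{\sigma_n}),\qquad f_{v,j}(\sigma)=v_j(\pi\omega^\sigma)-v_j(\pi\omega^{-\sigma}).
\]
For each fixed $\sigma$, the points $\pi\omega^\sigma$ and $\pi\omega^{-\sigma}$ are independent with law $\nu$, by Proposition~\ref{prop-law}. Also $\int_Mv_j\,d\nu=0$. Applying Jensen's inequality to the second point and then averaging over $\sigma$,
\begin{equation}\label{eq-sym}
\int_M\max_{v,j}|v_j|^p\,d\nu\le\E\,\E_\sigma\max_{v,j}|f_{v,j}(\sigma)|^p.
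\end{equation}

Now freeze $\omega^+$ and $\omega^-$. Each $f_{v,j}$ is an odd function of $\sigma$, so $\E_\sigma f_{v,j}=0$. By Proposition~\ref{prop-swap}, flipping $\sigma_k$ changes $f_{v,j}$ by at most
\[
c_k=4C_0\lambda\sum_{i\le k}\lambda^{i-k}(b_i^++b_i^-).
\]
This is a convolution with a summable geometric sequence, so
\[
R=\Bigl(\sum_kc_k^2\Bigr)^{1/2}\le C(B^++B^-).
\]
Let $\Lambda=\sqrt{\log(2Nn)}$. Summing~\eqref{eq-McD} over the $Nn$ pairs $(v,j)$,
\[
\PP_\sigma\Bigl(\max_{v,j}|f_{v,j}|>R(\Lambda+u)\Bigr)\le2Nn\,e^{-2(\Lambda+u)^2}\le e^{-2u^2}\quad\text{for all }u>0.
\]
Hence $\E_\sigma\max_{v,j}|f_{v,j}|^p\le C(R\Lambda)^p$. Substitute this in~\eqref{eq-sym} and use the bound $|R|_p\le Cn^{1-\beta}$ from Proposition~\ref{prop-law}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-NUE}}
\label{sec-pf}

By Definition~\ref{def-uf}, Lemma~\ref{lem-max} holds for all $T_\eps$ with the same constant. From here on, $C$ may also depend on $d$ and $L$.

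Let $n=[1/\eps]$. Each of the $d+d^2$ entries of $v_{\eps,x}$ and $Dv_{\eps,x}$ has mean zero for $\nu_\eps$, is bounded by $2L$, and is $2L$-Lipschitz both in $x\in E$ and in $y\in M$. Let $\cV$ consist of these entries, divided by $2L$, with $x$ running over the grid $E\cap(x_0+n^{-1}\Z^d)$. Then $N\le(d+d^2)(2Ln+1)^d$, so $\log(2Nn)\le C\log(2/\eps)$.

Every $x\in E$ lies within $1/n$ of the grid. Moving $x$ to the nearest grid point alters each entry of a Birkhoff sum of length at most $n$ by at most $2L$. Therefore
\[
\delta_\eps\le C\eps\Bigl(1+\max_{v\in\cV}\,\max_{1\le j\le n}|v_j|\Bigr),
\]
and part~(a) follows from Lemma~\ref{lem-max}.

For part~(b), recall that $\delta_\eps\le4L$, $d\ge1$ and $\beta>0$. Thus
\[
\int_M\delta_\eps^{p+d-1}\,d\nu_\eps\le C\int_M\delta_\eps^p\,d\nu_\eps\le C\eps^{p\beta}\bigl(\log(2/\eps)\bigr)^{p/2}\le C\eps^{(p-1)\beta}.
\]
The exponent $(p-1)\beta$ equals $(p-1)/2$ if $p>2$ and $(p-1)^2/p$ if $p\le2$. \qed

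\begin{rmk}
For a single observable, the martingale method of~\cite{KKM18} is sharper than Lemma~\ref{lem-max}: it has no logarithm, and it reaches $L^{2(p-1)}$ when $p\ge2$. Neither refinement is needed for Theorem~\ref{thm-NUE}.
\end{rmk}

\section{Counterexample without normalisation}
\label{sec-counter}

This section justifies Remark~\ref{rmk-norm}. Take $M=[0,1)$ with Lebesgue measure $m$, and let $d=1$, $a(x,y,\eps)=y$ and $p>1$. Let $T_0$ be the doubling map. For $\eps\in(0,\frac12)$, put $n=[1/\eps]$, $c=n^{-p}$, $Y_\eps=[0,c)$ and $I_k=Y_\eps+k/n$ for $0\le k<n$. Define
\[
T_\eps y=\begin{cases}
y+\frac1n, & y\in I_0\cup\dots\cup I_{n-2},\\
2(y-\frac{n-1}{n})\bmod c, & y\in I_{n-1},\\
cy, & \text{otherwise.}
\end{cases}
\]
With $\tau_\eps\equiv n$, the induced map is the doubling map of $Y_\eps$. Every orbit enters $Y_\eps$, so $m$ is ergodic. Conditions (1)--(4) hold with $\lambda=2$ and $\eta=C_0=C_1=1$, and $\int_{Y_\eps}\tau_\eps^p\,dm=1$. The measure $\nu_\eps$ is normalised Lebesgue measure on $\bigcup_kI_k$.

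\begin{prop}
For this family, $\delta_\eps\ge\frac1{16}-O(\eps)$ uniformly on $\bigcup_kI_k$.
\end{prop}

\begin{proof}
Let $G$ be the $1$-periodic function equal to $\frac12s(s-1)$ on $[0,1]$. We have $\bar a(x,\eps)=\frac12+O(\eps)$, and orbits cycle through the intervals $I_k$. Hence for $y\in I_k$ and $j\le n$,
\[
\eps\,v_{\eps,x,j}(y)=G\bigl(\tfrac{k+j}{n}\bigr)-G\bigl(\tfrac kn\bigr)+O(\eps).
\]
The result follows since $\max G-\min G=\frac18$.
\end{proof}

\appendix

\section{Proof of the general averaging theorem}
\label{sec-second}

We prove Theorem~\ref{thm-gen} by the classical device of comparing with the averaged trajectory and summing by parts (cf.~\cite{SVM07}).

By (R1), the path $X:[0,1]\to\R^d$ is $L$-Lipschitz and stays in $E$. Write $X_k=X(k\eps)$ and $u_k(x)=\eps\,v_{\eps,x,k}(y_0)$, with $u_0=0$. For $n\le1/\eps$ we have $x_n-X_n=I_1+I_2+I_3$, where
\begin{align*}
I_1&=\eps\sum_{k=0}^{n-1}\bigl(a(x_k,y_k,\eps)-a(X_k,y_k,\eps)\bigr),\qquad
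I_2=\sum_{k=0}^{n-1}\bigl(u_{k+1}(X_k)-u_k(X_k)\bigr),\\
I_3&=\sum_{k=0}^{n-1}\int_{k\eps}^{(k+1)\eps}\bigl(\bar a(X_k,\eps)-\bar a(X(s),0)\bigr)\,ds.
\end{align*}
First, $|I_1|\le L\eps\sum_{k<n}|x_k-X_k|$. On the convex set $E$, each $u_k$ is bounded by $\delta_{1,\eps}$ and is $\delta_{2,\eps}$-Lipschitz. Hence
\[
|I_2|=\Bigl|u_n(X_n)-\sum_{k=1}^n\bigl(u_k(X_k)-u_k(X_{k-1})\bigr)\Bigr|\le\delta_{1,\eps}+nL\eps\,\delta_{2,\eps}\le L\delta_\eps.
\]
By (R3), $|\bar a(x,\eps)-\bar a(x,0)|\le LS_\eps$ on $E$, so $|I_3|\le LS_\eps+L^2\eps\le2L^2S_\eps$.

Induction on $n$ now gives
\[
|x_n-X_n|\le(1+L\eps)^n(L\delta_\eps+2L^2S_\eps)\le e^L(L\delta_\eps+2L^2S_\eps).
\]
Finally, $|X(t)-X_{[t/\eps]}|\le L\eps\le LS_\eps$ and $L^2\le e^L$, so $z_\eps\le3e^{2L}(\delta_\eps+S_\eps)$. \qed

\end{document}
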